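# A short proof of sharp propagation of chaos for the ensemble Langevin sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaes proved pathwise propagation of chaos at the Monte Carlo rate for the ensemble Langevin sampler by two stopping-time arguments, one for globally and one for locally Lipschitz forces. We obtain both theorems from a single Gronwall estimate for the unstopped system. The key observation is that the empirical moments of the interacting particles are bounded a priori by a constant plus a fluctuation of order $J^{-1/2}$. The proof needs fewer moments and no convexity at infinity.

## 1. Introduction

### Setting

Fix $T>0$ and a potential $\phi\in C^2(\mathbb R^d)$ with $\phi\ge1$. Let $W^1,W^2,\dots$ be independent Brownian motions in $\mathbb R^d$. Let $X_0^1,X_0^2,\dots$ be i.i.d. with law $\rho_0$ and independent of the Brownian motions. For $1\le j\le J$, the ensemble Langevin sampler [3] and its synchronously coupled mean-field copies are

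$$
\begin{aligned}
dX^j_t&=-A_t\nabla\phi(X^j_t)\,dt+\sqrt{2A_t}\,dW^j_t, & A_t&=\operatorname{cov}_J(X_t,X_t),\\
dY^j_t&=-B_t\nabla\phi(Y^j_t)\,dt+\sqrt{2B_t}\,dW^j_t, & B_t&=\operatorname{Cov}(Y^j_t),\qquad Y_0^j=X_0^j .
\end{aligned}\tag{1}
$$

Here $\operatorname{cov}_J(x,z)=\frac1J\sum_j(x^j-\bar x)(z^j-\bar z)^{\mathsf T}$, where bars denote averages over $j$. As in [10], solutions are strong, and continuity of $t\mapsto B_t$ is part of the definition. The $Y^j$ are i.i.d., and $B$ is deterministic and does not depend on $J$. Existence and uniqueness are reproved in the appendix.

We want to bound

$$
\mathcal E_p(J)=\mathbb E\sup_{t\le T}|X^j_t-Y^j_t|^p,
$$

which by exchangeability does not depend on $j$.

### Previous results

Ding and Li [2] treated quadratic $\phi$ at fixed times, with an arbitrarily small loss in the exponent. The best result I know is due to Vaes [10]. He assumes that $\operatorname{Cov}(\rho_0)\succ0$ and that, for some $\ell\ge0$ and outside a compact set,

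$$
\phi(x)\asymp|x|^{\ell+2},\qquad |\nabla\phi(x)|\asymp|x|^{\ell+1},\qquad c|x|^\ell I\preceq\nabla^2\phi(x)\preceq C|x|^\ell I, \tag{A}
$$

with $c,C>0$. He proves two theorems.

* **(V1)** [10, §4.1] If $\ell=0$, $\rho_0$ has a finite moment of order $q$, and $2\le p\le q/3$, then $\mathcal E_p(J)\le CJ^{-\beta}$, where $\beta=\min\{\frac p2,\frac{q-p}{2\sqrt q},\frac{q-p}{2p},\frac{q-p}6\}$.
* **(V2)** [10, §4.2] If $\ell\ge0$ and all moments of $\rho_0$ are finite, then $\mathcal E_p(J)\le CJ^{-p/2}$ for every $p>0$.

In later work, Ringh and Sharma [8] prove convergence of a different particle approximation of the same limit. Hong, Liu and Yang [7] obtain near-optimal rates in a general locally monotone framework, again with stopping times. I know of no simpler proof of (V1) and (V2) than the original one.

### The result

We assume only that, for some $\ell\ge0$, some $L\ge1$ and all $x$,

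$$
\begin{gathered}
L^{-1}(1+|x|)^{\ell+2}\le\phi(x)\le L(1+|x|)^{\ell+2},\qquad |\nabla\phi(x)|\le L(1+|x|)^{\ell+1},\\
-LI\preceq\nabla^2\phi(x)\preceq L(1+|x|)^\ell I .
\end{gathered}\tag{H}
$$

Since $\phi\in C^2$ and $\phi\ge1$, (A) implies (H). Condition (H) also covers potentials that are not convex at infinity, such as $|x|^2+10\cos x_1+11$.

**Theorem.** *Assume (H) and $\operatorname{Cov}(\rho_0)\succ0$. Let $p\ge2$, and let $\rho_0$ have a finite moment of order $q\ge(2\ell+3)p$. Then there is a constant $C$ such that, for all $J\ge1$,*

$$
\mathcal E_p(J)\le CJ^{-\alpha},\qquad \alpha=\min\Big\{\frac p2,\ \frac{q}{2(\ell+1)p}\Big\}.
$$

For $\ell=0$, the hypothesis is $q\ge3p$, and $\alpha=\min\{\frac p2,\frac q{2p}\}\ge\beta$. This gives (V1). Taking $q$ large gives (V2) for $p\ge2$, and Jensen's inequality gives it for $0<p<2$.

The theorem is also somewhat stronger than these two statements. For example, when $\ell=0$, the bound $\mathcal E_2(J)\le C/J$ needs six moments, whereas (V1) needs eight.

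### What is new in the proof

Comparing $X^j$ with $Y^j$ produces the error $|A-B|^p$ multiplied by an empirical moment of the *interacting* particles. The remark closing §4.2 of [10] identifies the lack of a good tail bound for this moment as the obstacle to a direct quantitative proof.

Both proofs in [10] therefore stop the two systems, estimate the stopped error in a higher norm, and feed that estimate back to bound the probability of stopping. For $\ell>0$, a further term is absorbed using strong convexity at infinity and a small stopping threshold.

Lemma 1 below supplies the missing bound without reference to the coupling. An empirical moment satisfies a closed linear differential inequality, driven by a martingale of size $J^{-1/2}$. Its excess over a constant is then just a source term in Gronwall's inequality. This removes:

* the stopped systems and the feedback step;
* the convexity and absorption argument;
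* the Wasserstein stability estimate for the matrix square root;
* the distinction between $\ell=0$ and $\ell>0$.

**Credit.** Synchronous coupling is classical [9]. Lyapunov functions built from $\phi$ appear in [4, 10]. The $B_t^{-1}$-weighted norm is taken from [10], and the differential equation for $B_t$ appears in [8, 10]. Inequality (6) is a case of one by van Hemmen and Ando [11]. Two related ideas come from consensus-based optimization: rare events are discarded within Sznitman's argument in [6], and concentration of empirical moments of the interacting system is used for uniform-in-time estimates in [5]. No estimate from these papers is assumed below.

## 2. Proof of the theorem

We write $|\cdot|$ for the Euclidean and Frobenius norms and $\|\cdot\|_r$ for the $L^r(\Omega)$ norm. The constants $c$, and those implicit in $\lesssim$ and $\asymp$, are deterministic and independent of $J$ and of $t\in[0,T]$. Put $m=(\ell+1)p$. The hypothesis on $q$ gives

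$$
q\ge2m\ge4,\qquad q\ge m+2p .
$$

We use Itô's formula, the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities, and two textbook facts.

* **(MZ)** If $U_1,U_2,\dots$ are i.i.d. centred random vectors and $r\ge2$, then $\|\frac1J\sum_{j\le J}U_j\|_r\lesssim J^{-1/2}\|U_1\|_r$. This is the Marcinkiewicz–Zygmund inequality.
* **(SM)** If a continuous semimartingale $U\ge0$ satisfies $dU\le cU\,dt+dM$, with $M$ a continuous local martingale, then $\mathbb EU_t\le e^{ct}\,\mathbb EU_0$. Indeed, $e^{-ct}U_t\le U_0+\int_0^te^{-cs}dM_s$, and a nonnegative local martingale is a supermartingale.

Let $\psi=\phi^{1/(\ell+2)}$, so that $\psi\ge1$ and $\psi\asymp1+|x|$. For $k\ge2$, (H) gives $|\nabla\psi^k|\lesssim\psi^{k-1}$ and $|\nabla^2\psi^k|\lesssim\psi^{k-2}$. Moreover, $\nabla\psi^k$ is a positive multiple of $\nabla\phi$.

Suppose that $dV=-G\nabla\phi(V)\,dt+\sqrt{2G}\,dW$ with $G_t\succeq0$. The first-order drift term in Itô's formula for $\psi^k(V)$ is then nonpositive, so

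$$
d\psi^k(V)\le c\,|G|\,\psi^{k-2}(V)\,dt+\nabla\psi^k(V)\cdot\sqrt{2G}\,dW. \tag{2}
$$

### Step 1. Empirical moments of the interacting particles

Let $S_k(t)=\frac1J\sum_j\psi^k(X^j_t)$. Jensen's inequality gives $S_a^{b/a}\le S_b$ for $0<a\le b$, and hence $S_aS_b\le S_{a+b}$ for $a,b\ge0$. Also $|A|\le\operatorname{tr}A\lesssim S_2$.

**Lemma 1.** *We have $\mathbb ES_q(t)\lesssim1$. For each $k\in[2,q/2]$, there is a random variable $\xi_k\ge0$ such that*

$$
\sup_{t\le T}S_k(t)\lesssim1+\xi_k,\qquad \|\xi_k\|_{q/k}\lesssim J^{-1/2}.
$$

*Proof.* For $k\ge2$, average (2) over the particles. Since $|A|S_{k-2}\lesssim S_k$ and the $W^j$ are independent,

$$
dS_k\le cS_k\,dt+dM_k,\qquad d\langle M_k\rangle\lesssim J^{-1}|A|\,S_{2k-2}\,dt\lesssim J^{-1}S_{2k}\,dt, \tag{3}
$$

where $M_k$ is a continuous local martingale starting at $0$. Taking $k=q$ and using (SM) proves the first claim.

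Now let $r=q/k\ge2$. By BDG and Jensen's inequality,

$$
\mathbb E\sup_{t\le T}|M_k|^r\lesssim J^{-r/2}\int_0^T\mathbb E\big[S_{2k}^{r/2}\big]\,dt\le J^{-r/2}\int_0^T\mathbb ES_q\,dt\lesssim J^{-r/2}.
$$

Set $\xi_k=|S_k(0)-\mathbb ES_k(0)|+\sup_{t\le T}|M_k|$. The last display and (MZ) give $\|\xi_k\|_r\lesssim J^{-1/2}$. Gronwall's inequality, applied pathwise to (3), gives $S_k(t)\le e^{cT}(\mathbb ES_k(0)+\xi_k)$. ∎

### Step 2. The mean-field covariance

Let $\widehat B_t=\operatorname{cov}_J(Y_t,Y_t)$.

**Lemma 2.** *We have $\mathbb E\psi^q(Y^j_t)\lesssim1$ and $\|\widehat B_t-B_t\|_{q/2}\lesssim J^{-1/2}$. The path $B$ is $C^1$ and positive definite on $[0,T]$.*

*Proof.* Since $B$ is continuous, it is bounded, so (2) and (SM) give the moment bound. With $\widetilde Y^j=Y^j-\mathbb EY^j$ and $v=\frac1J\sum_j\widetilde Y^j$, we have

$$
\widehat B-B=\frac1J\sum_j\big(\widetilde Y^j(\widetilde Y^j)^{\mathsf T}-B\big)-vv^{\mathsf T}.
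$$

Applying (MZ) with $r=q/2$ to the sum and with $r=q$ to $v$ gives the second bound.

The matrix $H_t=I-\mathbb E[\nabla\phi(Y^1_t)(\widetilde Y^1_t)^{\mathsf T}]$ is continuous in $t$ by uniform integrability, since $q>\ell+2$. Taking expectations in Itô's formula for $\widetilde Y^1(\widetilde Y^1)^{\mathsf T}$ gives

$$
B'=BH+H^{\mathsf T}B. \tag{4}
$$

By uniqueness for this linear equation, $B_t=R_t^{\mathsf T}B_0R_t$, where $R'=RH$ and $R_0=I$. The fundamental matrix $R_t$ is invertible, so $B_t\succ0$. ∎

By compactness of $[0,T]$, it follows that $B_t\succeq\lambda I$ for some $\lambda>0$, and that $(B^{-1})'$ is bounded.

### Step 3. Comparing a particle with its copy

Let $Z^j=X^j-Y^j$. By Lemmas 1 and 2, the coefficients in (1) are bounded in $L^p(\Omega)$ on $[0,T]$. For instance, $\frac1J\sum_j|A\nabla\phi(X^j)|^p\lesssim S_2^pS_m\le S_q$. Hence BDG gives $\mathbb E\sup_{t\le T}|Z^j_t|^p<\infty$.

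**Lemma 3.** *For $t\le T$,*

$$
\mathbb E\sup_{s\le t}|Z^j_s|^p\lesssim\int_0^t\mathbb E\big[|A_s-B_s|^p\,\psi^m(X^j_s)\big]\,ds. \tag{5}
$$

*Proof.* Drop the index $j$, and put $D=\sqrt A-\sqrt B$. Since $A-B=\sqrt A\,D+D\sqrt B$,

$$
\operatorname{tr}\big(D(A-B)\big)=\operatorname{tr}(D\sqrt A\,D)+\operatorname{tr}(D\sqrt B\,D)\ge\sqrt\lambda\,|D|^2 .
$$

The Cauchy–Schwarz inequality therefore gives

$$
|D|\le\lambda^{-1/2}|A-B|. \tag{6}
$$

Subtracting the equations in (1), we get

$$
dZ=-B\big(\nabla\phi(X)-\nabla\phi(Y)\big)dt-(A-B)\nabla\phi(X)\,dt+\sqrt2\,D\,dW .
$$

The last two coefficients have norm $\lesssim g:=|A-B|\,\psi^{\ell+1}(X)$. For $Q=Z\cdot B^{-1}Z\asymp|Z|^2$, Itô's formula reads

$$
\begin{aligned}
dQ=\Big[&-2Z\cdot\big(\nabla\phi(X)-\nabla\phi(Y)\big)-2B^{-1}Z\cdot(A-B)\nabla\phi(X)\\
&+Z\cdot(B^{-1})'Z+2\operatorname{tr}(DB^{-1}D)\Big]dt+dN,
\end{aligned}
$$

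where $N_t=2\sqrt2\int_0^tB^{-1}Z\cdot D\,dW$. The first term in the bracket is at most $2L|Z|^2$, because $\nabla^2\phi\succeq-LI$. Thus

$$
dQ\le c\,(Q+g^2)\,dt+dN,\qquad d\langle N\rangle\lesssim Qg^2\,dt,\qquad Q_0=0 .
$$

Write $Q^*=\sup_{s\le t}Q_s$ and $\Gamma=\int_0^tg^2ds$. Gronwall's inequality gives $Q^*\lesssim\Gamma+\sup_{s\le t}|N_s|$ pathwise. Since $\langle N\rangle_t\lesssim Q^*\Gamma$, BDG and Cauchy–Schwarz give

$$
\|Q^*\|_{p/2}\lesssim\|\Gamma\|_{p/2}+\|Q^*\|_{p/2}^{1/2}\,\|\Gamma\|_{p/2}^{1/2}.
$$

The left side is finite, so $\|Q^*\|_{p/2}\lesssim\|\Gamma\|_{p/2}$. Finally, $\Gamma^{p/2}\lesssim\int_0^tg^p\,ds$ by Jensen's inequality. ∎

### Step 4. Closing the estimate

Let $\Delta=(\frac1J\sum_j|Z^j|^2)^{1/2}$ and $u=\min\{1,\Delta\}$. We claim that

$$
|A-B|\lesssim S_2\,u+|\widehat B-B|. \tag{7}
$$

If $\Delta>1$, this follows from $|A|+|B|\lesssim S_2$. If $\Delta\le1$, bilinearity, Cauchy–Schwarz and $S_2\ge1$ give

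$$
|A-\widehat B|=\big|\operatorname{cov}_J(X,Z)+\operatorname{cov}_J(Z,X)-\operatorname{cov}_J(Z,Z)\big|\lesssim S_2^{1/2}\Delta+\Delta^2\lesssim S_2\,u .
$$

This proves (7).

Now apply Lemma 1 with $k=2$ and $k=m$. Put $\zeta=\xi_2+|\widehat B-B|$. Using $u\le1$ and $\xi_m\le1+\xi_m^{q/m}$, we obtain

$$
|A-B|\lesssim u+\zeta,\qquad u^pS_m\lesssim u^p+\xi_m^{q/m}.
$$

Consequently,

$$
|A-B|^pS_m\lesssim\Delta^p+\xi_m^{q/m}+\zeta^pS_m. \tag{8}
$$

The last two terms are small in expectation. Lemma 1 gives $\mathbb E[\xi_m^{q/m}]\lesssim J^{-q/(2m)}$. Since $2p+m\le q$, Hölder's inequality and Lemmas 1 and 2 give

$$
\mathbb E[\zeta^pS_m]\le\|\zeta\|_{q/2}^p\,\|S_m\|_{q/m}\le\|\zeta\|_{q/2}^p\,(\mathbb ES_q)^{m/q}\lesssim J^{-p/2}.
$$

Let $f(t)=\frac1J\sum_j\mathbb E\sup_{s\le t}|Z^j_s|^p$. This is finite, and $\mathbb E\Delta_t^p\le f(t)$ by Jensen's inequality. Averaging (5) over $j$ and inserting (8) gives

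$$
f(t)\lesssim\int_0^t\mathbb E\big[|A_s-B_s|^pS_m(s)\big]\,ds\lesssim J^{-\alpha}+\int_0^tf(s)\,ds .
$$

By Gronwall's inequality, $\mathcal E_p(J)=f(T)\lesssim J^{-\alpha}$. This proves the theorem. ∎

## Appendix. Existence and uniqueness

Under (A), well-posedness of (1) is a separate result of [10]. We check it under the hypotheses of our theorem, so that nothing here depends on that paper.

**The particle system.** Write $A=PP^{\mathsf T}$, where $P$ has columns $(X^j-\bar X)/\sqrt J$. The Araki–Yamagami inequality [1] states that

$$
\Big|\sqrt{P_1P_1^{\mathsf T}}-\sqrt{P_2P_2^{\mathsf T}}\Big|\le\sqrt2\,|P_1-P_2|
$$

for matrices of the same size. The coefficients are therefore locally Lipschitz, and there is a unique strong solution up to explosion.

Let $\tau_n$ be the first time at which $S_2\ge n$. Then (3) and (SM), applied up to $\tau_n$, give $n\,\mathbb P(\tau_n\le T)\le e^{cT}\mathbb ES_2(0)$. So there is no explosion.

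**The mean-field equation.** Let $G$ be a continuous deterministic path of positive semidefinite matrices. The equation

$$
dV=-G\nabla\phi(V)\,dt+\sqrt{2G}\,dW^1,\qquad V_0=X^1_0,
$$

has a unique strong solution $V^G$, which does not explode by (2). We seek a fixed point of $\Phi(G)_t=\operatorname{Cov}(V^G_t)$.

Suppose that $G$ is Lipschitz and positive definite, and let $F$ be another continuous positive semidefinite path. The proof of Lemma 3 applies with $p=2$ and with $(F,G)$ in place of $(A,B)$. Together with Cauchy–Schwarz and the moment bounds from (2) and (SM), it gives

$$
|\Phi(F)_t-\Phi(G)_t|^2\le C\,\mathbb E|V^F_t-V^G_t|^2\le C'\int_0^t|F_s-G_s|^2ds. \tag{9}
$$

For fixed $\phi,q,T$, the constants depend only on upper bounds for $|F|$, $|G|$, $|G^{-1}|$, $|G'|$ and $\mathbb E\psi^q(V_0)$. By Lemma 2, (9) applies to any two fixed points, so Gronwall's inequality gives uniqueness.

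For existence, suppose that $B_0=\operatorname{Cov}(V_0)\succeq\eta I$ with $\eta>0$, and that $\mathbb E\psi^q(V_0)\le K$. For $\Lambda>0$ and $h\le\min\{T,\eta/(2\Lambda)\}$, let $\mathcal G$ be the set of $\Lambda$-Lipschitz paths of symmetric matrices on $[0,h]$ starting at $B_0$. This set is complete in the uniform norm. Its elements satisfy $G\succeq\frac\eta2I$ and $|G|\le2|B_0|$.

As in (4), $\Phi(G)'=GH+H^{\mathsf T}G$, with $H$ computed from $V^G$. By (2) and (SM), this derivative is bounded by a constant depending on $K$ but not on $\Lambda$. Take $\Lambda$ to be that constant. Then $\Phi$ maps $\mathcal G$ into itself, and by (9) it is a contraction for small $h=h(\eta,K)$. This gives a solution on $[0,h]$.

Finally, consider a solution on any interval $[0,T']$ with $T'\le T$. Inequality (2) with $k=2$ gives

$$
|B_t|\lesssim\mathbb E\psi^2(Y^1_t)\lesssim1+\int_0^t|B_s|\,ds,
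$$

so $B$ is bounded independently of $T'$. The proof of Lemma 2 then bounds $\mathbb E\psi^q(Y^1_t)$, $H$, $R^{-1}$ and $B^{-1}$ independently of $T'$. The construction can therefore be repeated with a fixed step until it reaches $T$. ∎
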